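\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={7in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\md}{\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W_1}
\newcommand{\bN}{\overline N}
\newcommand{\bR}{\overline R}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Travelling pulses and a sharp noise threshold\\ in a spatially-extended mean-field FitzHugh-Nagumo model}
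\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field equation of a spatially extended network of noisy FitzHugh-Nagumo neurons. Away from the limit of strong interactions, its averages satisfy no closed reaction-diffusion system. For every coupling strength and sufficiently slow adaptation, we prove that the mean-field equation itself has exponentially stable travelling pulses, provided that the noise is below an explicit critical value and the input current lies in an explicit interval. Above the critical value, all solutions converge to rest. The pulses persist in finite networks for times exponential in the number of neurons. At weak coupling, we obtain stable pulses in networks which cannot conduct without noise. The proofs rest on a description of the linear response of one noisy neuron which is accurate on both the fast and the slow time scale.
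\end{abstract}

\noindent\textbf{\textit{Keywords:}} Travelling pulse, McKean-Vlasov equation, phase transition, FitzHugh-Nagumo, neural network.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 35Q92, 35C07, 35Q84, 82C22, 92B20.

\section{Introduction}

We are interested in wave propagation for the following nonlinear Fokker-Planck equation, posed for $t>0$, $x\in\R$ and $\bu=(v,w)\in\R^2$:
\begin{equation}\label{eq:f}
\left\{\begin{array}{l}
\partial_tf+\partial_v\big[f\,(N(v)-w+I_{\rm ext}-\mathcal K_\ve[f])\big]+\partial_w\big[f\,\tau(v-\gamma w)\big]=D\,\partial_v^2f,\\[3mm]
\mathcal K_\ve[f](t,x,v):=\dfrac1{\ve^3}\displaystyle\iint\Psi\Big(\dfrac{x-x'}\ve\Big)(v-v')\,f(t,x',\md\bu')\,\md x'.
\end{array}\right.
\end{equation}
The probability measure $f(t,x,\cdot)$ is the distribution of the voltage $v$ and the adaptation variable $w$ among the FitzHugh-Nagumo (FHN) neurons located at $x$. For $D=I_{\rm ext}=0$, this is the model of Crevat \cite{CRE} with a uniform density of neurons. When $D>0$, each neuron receives an independent white noise current.

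Here $N(v)=v(1-v)(v-a)$ with $a\in(0,1)$, the constants $\gamma$ and $\ve$ are positive, and $\tau>0$ is small. The kernel satisfies the assumptions of \cite{CRE}:
\begin{equation}\label{hyp:Psi}
\Psi\text{ is even},\qquad\Psi>0\text{ a.e.},\qquad\int\Psi=1,\qquad\int y^2\,\Psi(y)\,\md y<\infty.
\end{equation}

It is shown in \cite{CRE} that, without noise and on bounded time intervals, the averages of $f$ converge as $\ve\to0$ to a solution of the FHN reaction-diffusion system. A main reason to derive that system is that it has stable travelling pulses \cite{HAS,JON,YAN}, which model action potentials. Such a limit does not say whether the network sustains a pulse forever, nor what happens at finite coupling and in the presence of noise. Our purpose is to answer these questions for \eqref{eq:f} itself, for every value of $\ve$.

We first normalize the equation. We measure lengths in units of $\ve$ and set
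$$K:=\ve^{-2},\qquad v_0:=\frac{1+a}3,\qquad\kappa:=\frac{1-a+a^2}3,\qquad\beta:=v_0-\gamma\,(N(v_0)+I_{\rm ext}).$$
Since $N(v_0+v)=N(v_0)+\kappa v-v^3$, we shift $v$ by $v_0$ and $w$ by $N(v_0)+I_{\rm ext}$. Then $f(t,x)$ is the law of the solution of
\begin{equation}\label{eq:sde}
\md v=(b(v)-w+I(t))\,\md t+\sqrt{2D}\,\md B,\qquad\md w=\tau(v+\beta-\gamma w)\,\md t,\qquad b(v):=(\kappa-K)v-v^3,
\end{equation}
where $B$ is a Brownian motion and the input is
\begin{equation}\label{eq:input}
I(t)=K\,(\Psi*V)(t,x),\qquad V(t,x):=\int v\,f(t,x,\md\bu).
\end{equation}

Let us describe formally what happens as $\tau\to0$. The variable $w$ averages the noise out and concentrates at its mean $W$. Where $h=I-W$ varies slowly, the law of $v$ relaxes to the Gibbs measure
\begin{equation}\label{eq:gibbs}
M_h(\md v)\propto\exp\Big(\frac1D\Big(-\frac{v^4}4+(\kappa-K)\frac{v^2}2+hv\Big)\Big)\md v,\qquad\text{with mean }G(h):=\int v\,M_h(\md v).
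\end{equation}
This measure replaces the Dirac mass of \cite{CRE}. In a homogeneous region we get $V=G(KV-W)$, that is
\begin{equation}\label{eq:Nbar}
W=\bN(V):=KV-G^{-1}(V).
\end{equation}
A pulse should exist only if the curve \eqref{eq:Nbar} has several branches. For frozen $W$, the homogeneous problem is the Desai-Zwanzig model \cite{DZ,DAW}, and several branches exist exactly below its critical noise $D_c(K)$. We prove that $D_c(K)$ is indeed the threshold for propagation. Note that \eqref{eq:gibbs} does not close the equation: in the front and in the back of a pulse, the neurons are far from any local equilibrium.

For closed deterministic models, the theory of pulses extends to lattices \cite{HS,SH}, and Faye and Scheel \cite{FS} proved their existence for nonlocal equations with exponentially localized kernels. For the mean-field FHN equation, the spatially extended results that we know concern limits of strong coupling \cite{CFF,CRE,BF}. Without space, Mischler, Qui\~ninao and Touboul \cite{MQT} obtained a stable equilibrium at weak coupling. Lu\c con and Poquet \cite{LP} obtained noise-induced oscillations when coupling and noise dominate, so that $f$ is nearly Gaussian. Noise-induced patterns have been studied in firing-rate networks whose mean-field limit closes on a few moments \cite{TOU,AM}, and the long-time stability of fronts in Hawkes networks is treated in \cite{LP2}. Noise-supported waves are well known from experiments and simulations \cite{KWS,LIN}. To our knowledge, no travelling pulse had been constructed for \eqref{eq:f} with $D>0$.

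Our approach is to regard a neuron as a causal operator which maps its input to its mean voltage. The use of Volterra equations for the stability of mean-field neurons goes back at least to \cite{CTV}. We glue a front, a back and two slow pieces, in the spirit of \cite{FS}. Stability is decided by two small eigenvalues, as in \cite{JON,YAN}. The specific difficulty is that the noise is degenerate and that $b$ need not be decreasing, while the memory of a neuron lasts for a time $1/\tau$. The critical eigenvalue has size $\tau$, so we need the tail of the response kernel up to an error $o(\tau)$. This is the content of Proposition \ref{prop:av}.

\paragraph{Outline of the paper.} Section \ref{sec:main} introduces the limit problem $\tau=0$ and states the results. Section \ref{sec:apriori} contains the estimates for one neuron. The pulse is constructed and shown to be stable in Section \ref{sec:proof}. Section \ref{sec:other} treats large noise and finite networks. The statements on the limit problem are proved in Section \ref{sec:limit}, and two technical lemmas in the appendices.

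\section{Main results}\label{sec:main}

We assume \eqref{hyp:Psi} throughout, and $D>0$ unless otherwise stated. The symbol $\|\cdot\|$ denotes the supremum norm and the associated operator norm. The spaces $C_0$ and $C_u$ consist of the continuous functions on $\R$ vanishing at infinity, and of the bounded uniformly continuous ones. A kernel $A(t,s)$ is identified with its integral operator, and is called causal if it vanishes for $s>t$. We set
$$A^\lambda(t,s):=e^{-\lambda(t-s)}A(t,s),\qquad\dot A(t,s):=(t-s)A(t,s).$$
Unless $\tau$ is explicitly fixed, the constants $C,\nu>0$ do not depend on $\tau$. They may change from line to line.

\subsection{Solutions of the mean-field equation}

Since $b'\le\kappa$, equation \eqref{eq:sde} is well posed for every locally bounded input. For $\tau\le1$, two solutions driven by the same noise satisfy
\begin{equation}\label{eq:gron}
|\bu-\tilde\bu|(t)\le e^{C(t-s)}\Big(|\bu-\tilde\bu|(s)+\int_s^t|I-\tilde I|\Big).
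\end{equation}

\begin{defi}
A solution of \eqref{eq:f} is a measurable family of probability measures $f(t,x)$, with first moments bounded on bounded time intervals, such that for each $x$, $f(\cdot,x)$ is the law of a solution of \eqref{eq:sde} with input \eqref{eq:input}. It is called entire if it is defined for all $t\in\R$ and its first moments are bounded.
\end{defi}

By \eqref{eq:gron} and Picard iteration on $V$, every initial datum with bounded first moments generates a unique global solution. By It\^o's formula, it solves the Fokker-Planck equation in the sense of distributions. We use the distance
$$\mathbf d(f,g):=\sup_{x\in\R}\cW(f(x),g(x)),$$
where $\cW$ is the Wasserstein distance of order one.

\subsection{The limit problem}

When the adaptation is frozen, the voltage solves
\begin{equation}\label{eq:frozen}
\md y=(b(y)+h(t))\,\md t+\sqrt{2D}\,\md B.
\end{equation}
For a path $y$, we write $J_y(t,s):=\exp\int_s^tb'(y(r))\,\md r$.

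\begin{lem}\label{lem:frozen}
For every locally bounded deterministic $h$ and every starting point, $\E J_y(t,s)\le Ce^{-\nu(t-s)}$. For $h\in L^\infty(\R)$, the solution started from $0$ at time $s$ converges in $L^1$, as $s\to-\infty$, to a solution $y$ defined on $\R$. Set
$$\cG[h](t):=\E y(t),\qquad\bR_h(t,s):=\E J_y(t,s)\quad(s\le t).$$
Then $\cG$ is causal, odd, order preserving, and commutes with translations. It is of class $C^1$ on $L^\infty$, with derivative $\bR_h$. The causal kernel $\bR_h$ is continuous and positive on $\{s\le t\}$, and for $t-s\le T$,
\begin{equation}\label{eq:Rcont}
|\bR_h-\bR_{\tilde h}|(t,s)\le C_T\int_{-\infty}^te^{-\nu(t-r)}|h-\tilde h|(r)\,\md r.
\end{equation}
For constant $h$, we have $\cG[h]=G(h)$, and $\bR_h$ is a convolution kernel of mass $G'(h)$.
\end{lem}

The proof is in Appendix \ref{app:frozen}. The next statement is essentially the phase transition of \cite{DAW}.

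\begin{prop}\label{prop:null}
For every $K>0$, there is a unique $D_c=D_c(K)>0$ such that
$$\int_\R(Ky^2-1)\exp\Big(-D_c\frac{y^4}4+(\kappa-K)\frac{y^2}2\Big)\md y=0.$$
The function $\bN$ is odd, strictly concave on $\R_+$, and $\bN'<\kappa$. If $D>D_c$, then $K\sup G'<1$. If $D<D_c$, then $\bN$ has a unique positive critical point $V_f$ and a unique positive zero $V_z>V_f$.
\end{prop}

We say that the network is \emph{excitable} if
\begin{equation}\label{hyp:exc}
D<D_c(K),\qquad\gamma\kappa\le1,\qquad V_f-\gamma\bN(V_f)<\beta<V_z.
\end{equation}
The second condition holds whenever $\gamma\le3$, and makes $V-\gamma\bN(V)$ increasing. The third one then defines a nonempty open interval of currents $I_{\rm ext}$.

For $|W|<\bN(V_f)$, let $V_-(W)<V_m(W)<V_+(W)$ be the roots of $\bN=W$. On the outer branches we have $\bN'<0$, that is $KG'<1$. Under \eqref{hyp:exc}, the equations $W=\bN(V)$ and $V+\beta=\gamma W$ have a unique solution $(V_r,W_r)$, and
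$$V_r=V_-(W_r),\qquad-\bN(V_f)<W_r<0.$$

We look for waves in the variable $\xi=t+x/c$. If $V=\phi(\xi)$, the input \eqref{eq:input} is
$$P_c\phi(\xi):=K\int\Psi(y)\,\phi(\xi-y/c)\,\md y.$$
The operator $P_c$ is norm continuous in $c>0$, and it maps bounded sets to uniformly equicontinuous sets.

\begin{prop}\label{prop:front}
Assume \eqref{hyp:exc}. There exist $c_*>0$ and a front $\phi_*$ such that
$$\phi_*=\cG[P_{c_*}\phi_*-W_r],\qquad\phi_*(\pm\infty)=V_\pm(W_r),\qquad0<\phi_*'\in C_0.$$
Set $P_*:=P_{c_*}$, $R_*:=\bR_{P_*\phi_*-W_r}$ and $\cT:=R_*P_*$. Then:
\begin{enumerate}
\item[(i)] $\cT\phi_*'=\phi_*'$, and there is a positive $\psi\in L^1(\R)$ with $\langle\psi,\phi_*'\rangle=1$ and $\langle\psi,\cT u\rangle=\langle\psi,u\rangle$ for all bounded $u$;
\item[(ii)] if $\re\lambda\ge0$ and $u\neq0$ is a bounded solution of $u=R_*^\lambda P_*u$, then $\lambda=0$ and $u$ vanishes nowhere;
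\item[(iii)] the numbers $m_1:=\langle\psi,\dot R_*P_*\phi_*'\rangle$ and $m_2:=\langle\psi,R_*1\rangle$ are positive, and $\langle\psi,R_*\,\partial_cP_c\phi_*|_{c=c_*}\rangle=-m_1/c_*$.
\end{enumerate}
\end{prop}

Both propositions are proved in Section \ref{sec:limit}.

\subsection{Main results}

\begin{thm}[Stable pulses]\label{thm:pulse}
Let $K>0$ and assume \eqref{hyp:exc}. For every sufficiently small $\tau>0$, there exist $c>0$, a homogeneous stationary solution $F_r$, and a nonconstant entire solution
$$f(t,x)=F(t+x/c),\qquad\lim_{\xi\to\pm\infty}\cW(F(\xi),F_r)=0.$$
As $\tau\to0$, we have $c\to c_*$, and the mean voltage of $F$ is uniformly approximated by the profile \eqref{eq:Phi}.

Moreover, there are $\delta_\tau,C_\tau,\nu_\tau>0$ with the following property. If $\delta:=\mathbf d(f_0,F(\cdot/c))\le\delta_\tau$, then for some $|\alpha|\le C_\tau\delta$ the solution issued from $f_0$ satisfies
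$$\mathbf d\big(f(t),F(t+\alpha+\cdot/c)\big)\le C_\tau\,\delta\,e^{-\nu_\tau t},\qquad t\ge0.$$
\end{thm}

The perturbation need not be regular, nor decay in $x$. The next result shows that the bound on the noise is sharp.

\begin{thm}[No propagation above the critical noise]\label{thm:rest}
Let $K,\gamma>0$, $\beta\in\R$ and $D>D_c(K)$. For every sufficiently small $\tau>0$, there is exactly one entire solution $F_r$. It is homogeneous and stationary, and every solution satisfies $\mathbf d(f(t),F_r)\to0$ as $t\to\infty$.
\end{thm}

We now consider a finite network on a ring of length $X\in\eta\mathbb N$. Each site $x_j=j\eta$, taken modulo $X$, contains $n$ neurons. They solve \eqref{eq:sde} with independent noises and with the input
$$I_j=K\sum_{k\in\mathbb Z}\Psi_{j-k}\,\bar v_k,\qquad\Psi_j:=\int_{|y-x_j|\le\eta/2}\Psi(y)\,\md y,$$
where $\bar v_k$ is the average voltage at site $k$. Let $f^n_j(t)$ be the empirical measure at site $j$. The distance to a pulse located at $y$ is
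$$\Delta(t,y):=\max_{|x_j-y|\le X/2}\cW\big(f^n_j(t),F((x_j-y)/c)\big).$$

\begin{thm}[Finite networks]\label{thm:net}
Fix $\tau$ and $F$ as in Theorem \ref{thm:pulse}. There are $T,C>0$ such that the following holds. Let $\delta>0$ be small, and then let $\eta$ and $1/X$ be small. There is $\varkappa>0$ such that, for all large $n$ and every initial configuration with $\Delta(0,0)\le\delta$, with probability at least $1-e^{-\varkappa n}$ there exist $y_0=0,y_1,y_2,\dots$ satisfying
$$\Delta(kT,y_k)\le\delta,\qquad|y_k-y_{k-1}+cT|\le C\delta,\qquad1\le k\le e^{\varkappa n}.$$
\end{thm}

Finally, we specialize to the neurons of \cite{CRE}.

\begin{cor}\label{cor:noise}
Consider \eqref{eq:f} with $I_{\rm ext}=0$, $0<a<1/2$ and $0<\gamma\le3$.
\begin{enumerate}
\item[(i)] For every $D>0$, condition \eqref{hyp:exc} holds for all small $\ve$.
\item[(ii)] For every $\ve>0$, condition \eqref{hyp:exc} holds for $D$ in a nonempty open interval.
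\item[(iii)] If $D=0$, $\ve$ is large and $\tau$ is small, the only entire solution which converges weakly, for each $x$, to the rest state $\delta_{(0,0)}$ as $t\to-\infty$ is that state itself.
\end{enumerate}
\end{cor}

At weak coupling, the pulses given by (ii) are therefore created by the noise.

\begin{rmk}
Integrating a radial kernel over the transverse variables, Theorem \ref{thm:pulse} gives planar pulses in every dimension. We do not study transverse perturbations, the case $D=D_c$, or the other values of $\beta$ when $D<D_c$. How small $\tau$ must be depends on the other parameters.
\end{rmk}

\section{\textit{A priori} estimates for one neuron}\label{sec:apriori}

In this section the input $I$ is deterministic and $\tau$ is small. We shall often use that
\begin{equation}\label{eq:J}
J_y(t,s)=e^{(\kappa-K)(t-s)}\exp\big(-3\|y\|_{L^2(s,t)}^2\big)
\end{equation}
is bounded by $e^{\kappa(t-s)}$ and is a globally Lipschitz function of $y\in L^2(s,t)$. Along a solution of \eqref{eq:sde} we write $J=J_v$. The derivative of the flow solves
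\begin{equation}\label{eq:tan}
p'=b'(v)p-q,\quad q'=\tau(p-\gamma q),\qquad\text{so that}\quad p(t)=J(t,s)p(s)-\int_s^tJ(t,r)q(r)\,\md r.
\end{equation}

\begin{lem}\label{lem:tan}
There is $m>1$ such that, for every input, every starting point at time $s$, and every $(p,q)(s)=(p_0,q_0)\in\R^2$,
\begin{gather*}
\|J(t,s)\|_{L^m}\le Ce^{-\nu(t-s)},\qquad\|q(t)\|_{L^m}\le Ce^{-\nu\tau(t-s)}(\tau|p_0|+|q_0|),\\
\|p(t)\|_{L^m}\le Ce^{-\nu(t-s)}|p_0|+Ce^{-\nu\tau(t-s)}(\tau|p_0|+|q_0|).
\end{gather*}
\end{lem}

\begin{proof}
Let $t-s\le T$. We apply It\^o's formula to the squared distance between two independent copies of the solution. Since $b'\le\kappa$, this gives $\operatorname{Var}v(t)\le C_T$, whatever the input and the starting point. The equation for $w$ is linear, so $\E|w-\E w|\le C_T\tau$. Let $y$ solve \eqref{eq:frozen} with $h=I-\E w$ and $y(s)=v(s)$. Then $\E\sup_{[s,t]}|v-y|\le C_T\tau$, and \eqref{eq:J} and Lemma \ref{lem:frozen} yield
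$$\E J(t,s)\le Ce^{-\nu(t-s)}+C_T\tau.$$
For $t-s=T$ large and $\tau$ small, this is less than $1/2$. By the Markov property, $\E J$ decays exponentially. As $J^m\le e^{(m-1)\kappa(t-s)}J$, the first estimate follows for $m$ close to $1$. Let $A:=C/\nu$, with the constants of that estimate.

Choose a new $T$ such that $Ce^{-\nu T}\le1/4$ and $\gamma T\ge2A^2+2$. On $[s,s+T]$ we have, for every path, $q=q_0+O_T(\tau)(|p_0|+|q_0|)$. Inserting this in \eqref{eq:tan}, we obtain
$$q(s+T)=\Big(1-\tau\gamma T-\tau\int_s^{s+T}\!\!\int_s^tJ(t,r)\,\md r\,\md t\Big)q_0+\tau p_0\int_s^{s+T}J(t,s)\,\md t+O_T(\tau^2)(|p_0|+|q_0|).$$
For small $\tau$, the bracket lies in $[0,1-\tau\gamma T]$. Hence
\begin{align*}
\|q(s+T)\|_{L^m}&\le(1-\tau\gamma T)|q_0|+\tau A|p_0|+O_T(\tau^2)(|p_0|+|q_0|),\\
\|p(s+T)\|_{L^m}&\le\tfrac14|p_0|+A|q_0|+O_T(\tau)(|p_0|+|q_0|).
\end{align*}
Thus $H:=|q|+2A\tau|p|$ satisfies $\|H(s+T)\|_{L^m}\le(1-\tau)H(s)$. Also, $H\le C_TH(s)$ on $[s,s+T]$. The Markov property gives the estimate on $q$. The estimate on $p$ follows from \eqref{eq:tan}, by conditioning at time $r$.
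\end{proof}

Set $g_\tau(t):=C(e^{-\nu t}+\tau e^{-\nu\tau t})$, whose integral over $\R_+$ is bounded uniformly in $\tau$. Interpolating linearly between two inputs and two initial data, we deduce from Lemma \ref{lem:tan} that
\begin{equation}\label{eq:lip}
\E|\bu-\tilde\bu|(t)\le Ce^{-\nu\tau(t-s)}\,\E|\bu-\tilde\bu|(s)+\int_s^tg_\tau(t-r)|I-\tilde I|(r)\,\md r.
\end{equation}

\begin{prop}\label{prop:Q}
Let $\|I\|\le M$. The solution started from $0$ at time $s$ converges in $L^1$, as $s\to-\infty$, to a solution $(v,w)$ defined on $\R$. Set $\cQ[I](t):=\E v(t)$. Then
\begin{equation}\label{eq:sub}
\|\cQ[I]\|\le C(1+M^{2/3}),\qquad\|\cQ[I]'\|\le C_M.
\end{equation}
The operator $\cQ$ is causal, commutes with translations, and is $C^1$ on $L^\infty$. Its derivative has the causal kernel $Q_I(t,s):=\E p(t)$, where $(p,q)(s)=(1,0)$. This kernel is uniformly continuous on $\{s\le t\}$ and satisfies $|Q_I(t,s)|\le g_\tau(t-s)$. For $\|\tilde I\|\le M$ and $t-s\le T$,
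\begin{equation}\label{eq:Qcont}
|Q_I-Q_{\tilde I}|(t,s)\le C_{M,T}\int_s^t\Big(\int_{-\infty}^rg_\tau(r-r')|I-\tilde I|(r')\,\md r'\Big)^{1/2}\md r.
\end{equation}
\end{prop}

\begin{proof}
The terms in $vw$ cancel in the evolution of $Y:=\E(\tau v^2+w^2)$. It\^o's formula and Young's inequality give
\begin{equation}\label{eq:mom}
\begin{gathered}
Y'\le\tau\big(C(1+M^{4/3})-\gamma Y\big),\qquad(\E v^2)'\le C(1+M^{4/3}+Y)-\E v^2,\\
(\E v^4)'\le C_M+CY-\E v^4.
\end{gathered}
\end{equation}
These moments are thus bounded uniformly in time and in $\tau$. This proves \eqref{eq:sub} and, with \eqref{eq:lip}, the convergence as $s\to-\infty$.

By variation of constants and dominated convergence, $\cQ[I+k]-\cQ[I]=\int_0^1Q_{I+\vartheta k}k\,\md\vartheta$. For $t-s\le T$, the fundamental matrix of \eqref{eq:tan} is bounded by $C_T$. Its derivatives in $t$ and $s$ are bounded by $C_T(1+v(t)^2+v(s)^2)$, which gives the uniform continuity. The matrices along two paths differ by at most $C_T\int_s^t|v^2-\tilde v^2|$, and $\E|v^2-\tilde v^2|\le C_M(\E|v-\tilde v|)^{1/2}$. This gives \eqref{eq:Qcont}, hence the $C^1$ regularity.
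\end{proof}

By \eqref{eq:lip}, the entire solutions of \eqref{eq:f} correspond exactly to the bounded solutions of
$$V(\cdot,x)=\cQ[K(\Psi*V)(\cdot,x)],\qquad x\in\R.$$
We now compare $\cQ$ with $\cG$. Let $S$ be the causal kernel $\tau e^{-\tau\gamma(t-s)}$, so that $\|S\|=1/\gamma$ and $\E w=S\cQ[I]+\beta/\gamma$. We also define the causal kernel $R_I(t,s):=\E J(t,s)$, which satisfies $0\le R_I\le Ce^{-\nu(t-s)}$.

\begin{prop}\label{prop:av}
Let $h:=I-S\cQ[I]-\beta/\gamma$. As $\tau\to0$, uniformly for $\|I\|\le M$,
\begin{equation}\label{eq:av}
\|\cQ[I]-\cG[h]\|\to0,\qquad\sup_{s\le t}|R_I-\bR_h|(t,s)\to0.
\end{equation}
Moreover,
\begin{equation}\label{eq:E}
(1+R_IS)\,Q_I=R_I+E_I,\qquad|E_I(t,s)|\le C\tau\,\mathbf 1_{t-s\le\tau^{-1/2}}+o(\tau)\,e^{-\nu\tau(t-s)},
\end{equation}
where $E_I$ is causal. In particular, $\|E_I\|\to0$.
\end{prop}

\begin{proof}
For a solution started at a finite time, the Malliavin derivative of $w(t)$ at time $s$ is $\sqrt{2D}\,q(t)$, where $(p,q)(s)=(1,0)$. The Clark-Ocone formula and Lemma \ref{lem:tan} give
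$$\operatorname{Var}w(t)\le C\int_0^\infty\tau^2e^{-2\nu\tau r}\,\md r\le C\tau.$$
Hence $\E|w-\E w|\le C\sqrt\tau$, also for the solution defined on $\R$. Let $y$ be the solution of Lemma \ref{lem:frozen} with input $h$. We compare both $v$ and $y$ with the solution of \eqref{eq:frozen} started from $v(t-T)$ at time $t-T$, and find
$$\E|v-y|(t)\le C_T\sqrt\tau+C_Me^{-\nu T}.$$
So $\sup_t\E|v-y|(t)\to0$. By Gr\"onwall's lemma, the same holds for the expected supremum of $|v-y|$ over intervals of a given length. With \eqref{eq:J}, this proves \eqref{eq:av}.

We now take expectations in \eqref{eq:tan}. Since $\E q(r)=(SQ_I)(r,s)$, the identity in \eqref{eq:E} holds with
$$E_I(t,s)=-\int_s^t\operatorname{Cov}\big(J(t,r),q(r)\big)\,\md r.$$
Conditioning at time $r$, we bound the covariance by $Ce^{-\nu(t-r)}\tau e^{-\nu\tau(r-s)}$. Therefore $|E_I(t,s)|\le C\tau e^{-\nu\tau(t-s)}$. It remains to show that $E_I(t,s)=o(\tau)$ uniformly for $t-s\ge\tau^{-1/2}$. The geometric mean of the two bounds then gives \eqref{eq:E}.

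Fix $T_1$ and $T$. The times $r<t-T_1$ contribute at most $C\tau e^{-\nu T_1}$. For $r\ge t-T_1$, Lemma \ref{lem:tan} gives
$$\E|q(r)-q(r-T)|\le\tau\int_{r-T}^r\E(|p|+\gamma|q|)=o(\tau),$$
so we may replace $q(r)$ by $q(r-T)$. Let $\hat y$ solve \eqref{eq:frozen} from $\hat y(r-T)=0$. Then $J_{\hat y}(t,r)$ is independent of $q(r-T)$. By the first part of the proof, $\E|J-J_{\hat y}|(t,r)\le C_{T_1}(e^{-\nu T}+o(1))$. Both $J$ and $J_{\hat y}$ are bounded by $e^{\kappa T_1}$, and $\|q(r-T)\|_{L^m}\le C\tau$. H\"older's inequality yields
$$\big|\operatorname{Cov}(J(t,r),q(r-T))\big|\le C_{T_1}\,\tau\,\big(e^{-\nu T}+o(1)\big)^{1-1/m}.$$
We let $\tau\to0$, then $T\to\infty$, then $T_1\to\infty$.
\end{proof}

\begin{cor}\label{cor:av}
Uniformly for $\|I\|,\|\tilde I\|\le M$ and for bounded $U$, we have as $\tau\to0$
\begin{equation}\label{eq:resid}
\|\cQ[I]-U\|\le C\,\big\|\cG[I-SU-\beta/\gamma]-U\big\|+o(1).
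\end{equation}
Moreover, $\|Q_I-Q_{\tilde I}\|\to0$ as $\tau+\|I-\tilde I\|\to0$.
\end{cor}

\begin{proof}
We first show that $\|u\|\le C\|u+RSu\|$ for every causal kernel with $0\le R\le Ce^{-\nu(t-s)}$. Let $g:=u+RSu$ and $\omega:=Su$. Since $|\omega'|\le2\tau\|u\|$, we have $R\omega=\chi\omega+O(\tau\|u\|)$, with $\chi:=R1\ge0$. Hence
$$\omega'=-\tau(\gamma+\chi)\omega+\tau\big(g+O(\tau\|u\|)\big).$$
This gives $\|\omega\|\le C(\|g\|+\tau\|u\|)$, and the claim follows from $u=g-R\omega$.

For $u=\cQ[I]-U$, \eqref{eq:av} gives $\cG[I-SU-\beta/\gamma]-U=u+RSu+o(1)$, with $R=\int_0^1\bR_{h+\vartheta Su}\,\md\vartheta$. This proves \eqref{eq:resid}. The last assertion follows from \eqref{eq:av}, \eqref{eq:Rcont} and the identity
\[(1+R_IS)(Q_I-Q_{\tilde I})=(R_I-R_{\tilde I})(1-SQ_{\tilde I})+E_I-E_{\tilde I}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:pulse}}\label{sec:proof}

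We assume \eqref{hyp:exc}. The equation to be solved is
\begin{equation}\label{eq:tw}
\phi=\cQ[P_c\phi].
\end{equation}
The profile $F(\xi)$ is then the law at time $\xi$ of the neuron with input $P_c\phi$.

\subsection{Definition of the approximate pulse}

We begin with the rest state. For a constant $V$, the constant $U=\cQ[KV]$ satisfies $U-G(KV-(U+\beta)/\gamma)=o(1)$. The left-hand side is increasing in $U$, and at $U=V$ it has the sign of $V-V_r$. By the intermediate value theorem, \eqref{eq:tw} has a constant solution $V_\tau$, with $V_\tau\to V_r$. It defines $F_r$.

Next, for $\ell>0$, we define the slow orbit by $Z_\ell=W_r$ on $\R_-$ and
$$Z_\ell'=U_\ell+\beta-\gamma Z_\ell,\qquad U_\ell:=V_+(Z_\ell)\ \text{ on }[0,\ell),\qquad U_\ell:=V_-(Z_\ell)\ \text{ elsewhere}.$$
Recall that $V+\beta-\gamma\bN(V)$ has the sign of $V-V_r$. So $Z_\ell$ increases on $[0,\ell]$, then decreases to $W_r$. Let $\ell_*$ be the value for which $Z_{\ell_*}(\ell_*)=-W_r$, and let $\zeta:=Z_{\ell_*}'(\ell_*^-)>0$. We only consider $\ell$ close to $\ell_*$. Since $\cG$ is odd, $-\phi_*$ is a back of speed $c_*$ at the level $-W_r$.

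Let $\tilde\phi$ equal $\phi_*-V_-(W_r)$ on $(-\infty,0)$ and $\phi_*-V_+(W_r)$ on $[0,\infty)$. With $L:=\ell/\tau$, we set
\begin{equation}\label{eq:Phi}
\Phi(\xi):=U_\ell(\tau\xi)+\tilde\phi(\xi)-j_\ell\,\tilde\phi(\xi-L)+V_\tau-V_r,\qquad j_\ell:=\frac{(V_+-V_-)(Z_\ell(\ell))}{(V_+-V_-)(W_r)}.
\end{equation}
The jumps cancel, so that $\Phi\in V_\tau+C_0$. Note that $j_{\ell_*}=1$. We shall write
$$d(\xi):=\min(|\xi|,|\xi-L|),\qquad\Lambda:=\tau^{-3/4},\qquad e_1:=\phi_*',\qquad e_2:=\phi_*'(\cdot-L).$$

We claim that
\begin{equation}\label{eq:res}
\|\cQ[P_c\Phi]-\Phi\|\le C(|c-c_*|+|\ell-\ell_*|)+o(1).
\end{equation}
Indeed, $S\Phi+\beta/\gamma=Z_\ell(\tau\cdot)+o(1)$ uniformly. By \eqref{eq:resid}, it suffices to estimate $\cG[P_c\Phi-Z_\ell(\tau\cdot)]-\Phi$ along any sequence of points, as $\tau\to0$. If $d\to\infty$ along the sequence, the limit is zero because $Z_\ell=\bN(U_\ell)$. At bounded distance from $0$ or from $L$, we obtain the equation of $\phi_*$ or of $-\phi_*$, up to an error $O(|c-c_*|+|\ell-\ell_*|)$.

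A sequence $(\tau,c,\ell,\phi)$, whose index we omit, is called \emph{admissible} if
$$\tau\to0,\qquad c\to c_*,\qquad\ell\to\ell_*,\qquad\phi\in V_\tau+C_0,\qquad\|\phi-\Phi\|\to0.$$
We then write $P=P_c$, and $Q,R,E$ for the kernels associated with the input $P\phi$. By \eqref{eq:res}, \eqref{eq:av} and \eqref{eq:Rcont}, there is $\theta<1$ such that the following limits hold locally uniformly.
\begin{enumerate}
\item[(A)] If $d(\xi_n)\to\infty$, a subsequence of $R(\xi_n+\cdot,\xi_n+\cdot)$ converges to $\bR_h$, for a constant $h$ with $KG'(h)\le\theta$.
\item[(B)] Both $R$ and $R(L+\cdot,L+\cdot)$ converge to $R_*$.
\end{enumerate}

\subsection{Linear estimates}

For $\re\lambda\ge0$, we define on complex-valued bounded functions
$$\cL_\lambda:=1-Q^\lambda P,\qquad\cM_\lambda:=(1+R^\lambda S^\lambda)\cL_\lambda=1-R^\lambda(P-S^\lambda)-E^\lambda P.$$
The last equality is \eqref{eq:E}. The operator $S^\lambda$ is not small near the imaginary axis, so we treat it first.

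\begin{lem}\label{lem:slow}
Along an admissible sequence, let $\re\lambda\ge0$, $\|u\|\le C$, $\omega:=S^\lambda u$ and $g:=\cM_\lambda u$.
\begin{enumerate}
\item[(i)] If $d(\xi_n)\to\infty$ and $g(\xi_n+\cdot)\to0$ pointwise, then along a subsequence $u(\xi_n)=-\sigma_n\omega(\xi_n)+o(1)$, with $0\le\sigma_n\le C$.
\item[(ii)] Let $\xi^\sharp\le+\infty$, possibly depending on the index. If $g\to0$ uniformly on $\{\xi\le\xi^\sharp,\ d(\xi)\ge3\Lambda\}$, then $\omega\to0$ uniformly on $\{\xi\le\xi^\sharp\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $h$ be as in (A), and set $\chi:=G'(h)$ and $y:=\operatorname{Im}\lambda$. If $\re\lambda$ stays away from $0$, then $\|\omega\|\to0$ and we take $\sigma_n=0$. Otherwise we may assume that $\re\lambda\to0$. Since $\omega'=-(\lambda+\tau\gamma)\omega+\tau u$, we have $\omega(\xi_n+s)=e^{-iys}\omega(\xi_n)+o(1)$ for each $s$. The function $e^{-iys}$ is an eigenfunction of $\bR_h^{iy}$ with eigenvalue $\chi$, and of $P$ with eigenvalue $K\widehat\Psi(y/c)\in[-K,K]$. We take
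$$\sigma_n:=\frac{\chi}{1-\chi K\widehat\Psi(y/c)}.$$
In both cases, $\tilde u(s):=u(\xi_n+s)+\sigma_ne^{-iys}\omega(\xi_n)$ satisfies $\tilde u=\bR_h^\lambda P\tilde u+o(1)$ pointwise. By Fatou's lemma, the bounded function $u^+:=\limsup|\tilde u|$ satisfies $u^+\le\bR_hP_*u^+$. Since $K\chi<1$, it vanishes.

(ii) By (i), $\re(u\bar\omega)\le o(1)$ uniformly on $\{\xi\le\xi^\sharp-\Lambda,\ d(\xi)\ge4\Lambda\}$. The rest of $\{\xi\le\xi^\sharp\}$ has measure $O(\Lambda)=o(1/\tau)$. We conclude by integrating $(|\omega|^2)'\le-2\tau\gamma|\omega|^2+2\tau\re(u\bar\omega)$.
\end{proof}

\begin{prop}\label{prop:lin}
Consider an admissible sequence and a sequence of numbers $\lambda$ with $\re\lambda\ge0$. The following hold for all large indices.
\begin{enumerate}
\item[(i)] If $\lambda\to0$, then for all bounded $u$ and all $\mu\in\mathbb C^2$,
$$\|u\|+|\mu|\le C\big(\|\cM_\lambda u-\mu_1e_1-\mu_2e_2\|+|u(0)|+|u(L)|\big).$$
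\item[(ii)] If $\inf|\lambda|>0$, then $\|u\|\le C\|\cM_\lambda u\|$ for all bounded $u$.
\item[(iii)] $\cL_\lambda$ is Fredholm of index $0$ on $C_0$ and on $C_u$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (i) or (ii) fails. Along a subsequence, we find $(u,\mu)$ with $\|u\|+|\mu|=1$ for which the right-hand side tends to $0$. In case (ii) we set $\mu=0$. By Lemma \ref{lem:slow}, $\|S^\lambda u\|\to0$, and $u(\xi_n)\to0$ whenever $d(\xi_n)\to\infty$. In particular,
$$u=R^\lambda Pu+\mu_1e_1+\mu_2e_2+o(1)\quad\text{uniformly}.$$
By equicontinuity, we may assume that $Pu$ converges locally uniformly. If $|\lambda|\to\infty$, then (B) and the Riemann-Lebesgue lemma give $u\to0$ locally uniformly. Otherwise we may assume that $\lambda$ and $\mu$ converge. Then $u$ converges locally uniformly, and the limits satisfy
$$u=R_*^\lambda P_*u+\mu_1\phi_*'.$$
In case (i), pairing with $\psi$ gives $\mu_1=0$, and we also have $u(0)=0$. In both cases the limit $u$ vanishes, by Proposition \ref{prop:front}(ii). The same argument applies near $L$. Thus $\|u\|+|\mu|\to0$, a contradiction.

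For (iii), replace $\phi$ by the constant $V_\tau$, and call $Q_r$ the corresponding kernel. Then (A) holds for every sequence $\xi_n$, and the proof of Lemma \ref{lem:slow} shows that $1-Q_r^\lambda P$ is injective on bounded functions. Now $Q_r^\lambda P$ is the convolution with an integrable function. Testing on imaginary exponentials, we see that its Fourier transform never equals $1$. By Wiener's lemma, $1-Q_r^\lambda P$ is invertible on $C_0$ and on $C_u$. Finally, $(Q^\lambda-Q_r^\lambda)P$ is compact. Indeed, the image of the unit ball is equicontinuous, and it is uniformly small at infinity by \eqref{eq:Qcont}, since $\phi-V_\tau\in C_0$.
\end{proof}

\subsection{Existence of the pulse}

\paragraph{Step 1: A relaxed problem.} Let $\delta>0$ be small and let $|c-c_*|+|\ell-\ell_*|\le\delta$. We look for $u\in C_0$ and $\mu\in\R^2$ such that $\phi=\Phi+u$ satisfies
\begin{equation}\label{eq:relax}
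\phi-\cQ[P_c\phi]-\mu_1e_1-\mu_2e_2=0,\qquad u(0)=u(L)=0.
\end{equation}
The linearization at $u=0$ is $(u,\mu)\mapsto(\cL_0u-\mu_1e_1-\mu_2e_2,u(0),u(L))$. Proposition \ref{prop:lin} holds along every admissible sequence. For $\lambda=0$, it therefore holds with a uniform constant as soon as $\delta$ and $\tau$ are small. We apply $1+RS$ to the first component and use $\|Se_i\|\le C\tau$. This shows that the linearization is bounded below, uniformly. It is Fredholm of index $0$, hence invertible.

By Corollary \ref{cor:av}, the derivative of \eqref{eq:relax} varies arbitrarily little on a small ball whose radius does not depend on $\tau$. By \eqref{eq:res} and the contraction principle, \eqref{eq:relax} has a unique solution in that ball. It is continuous in $(c,\ell)$, and
$$\|u\|+|\mu|\le C\delta+o(1).$$

\paragraph{Step 2: Computation of $\mu$.} Keep $\delta$ fixed and let $\tau\to0$, along a sequence for which $c$, $\ell$ and $\mu$ converge. The functions $\phi$ are equicontinuous. With $W:=S\phi+\beta/\gamma$, \eqref{eq:av} gives
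$$\phi=\cG[P_c\phi-W]+\mu_1e_1+\mu_2e_2+o(1).$$
Consider a local limit around points where $d\to\infty$. It solves $\phi^\infty=\cG[P_c\phi^\infty-W^\infty]$ with a constant $W^\infty$, and it lies within $C\delta$ of a value of $U_\ell$. Since $\cG$ preserves order,
$$\bN(\sup\phi^\infty)\ge W^\infty\ge\bN(\inf\phi^\infty).$$
As $\bN$ is strictly decreasing on this range, $\phi^\infty=V_\pm(W^\infty)$. Hence $W'=\tau(V_\pm(W)+\beta-\gamma W+o(1))$ on $\{d\ge\Lambda\}$, with the same choice of branch as for $Z_\ell$. The functions $V_\pm$ are decreasing and $\tau\Lambda\to0$, so $\|W-Z_\ell(\tau\cdot)\|\to0$.

The local limits $\phi^1$ of $\phi$ and $\phi^2$ of $-\phi(L+\cdot)$ therefore satisfy $\|\phi^i-\phi_*\|\le C\delta$ and
$$\phi^1=\cG[P_c\phi^1-W_r]+\mu_1\phi_*',\qquad\phi^2=\cG[P_c\phi^2+Z_\ell(\ell)]-\mu_2\phi_*'.$$
Here $Z_\ell(\ell)=-W_r+\zeta(\ell-\ell_*)+o(\delta)$. We expand both equations around $(\phi_*,c_*)$ and pair with $\psi$. The terms $(1-\cT)(\phi^i-\phi_*)$ disappear, and Proposition \ref{prop:front}(iii) gives
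$$\mu_1=\frac{m_1}{c_*}(c-c_*)+o(\delta),\qquad\mu_2=-\frac{m_1}{c_*}(c-c_*)+\zeta m_2(\ell-\ell_*)+o(\delta).$$

The linear part is invertible. For $\delta$ small and then $\tau$ small, the map $(c,\ell)\mapsto\mu$ thus has a nonzero Brouwer degree on the set $|c-c_*|+|\ell-\ell_*|<\delta$. A zero of this map gives a solution of \eqref{eq:tw}. Letting $\delta\to0$ slowly with $\tau$, we obtain an admissible family of solutions. The convergence of $F(\xi)$ to $F_r$ follows from \eqref{eq:lip}.

\subsection{Spectral stability}

From now on, $\phi$ is this solution and $W:=S\phi+\beta/\gamma$. As $\phi$ is Lipschitz, $(P\phi)'=P\phi'\in C_u$. Differentiating the translates of \eqref{eq:tw}, we get $\phi'\in C_u$ and $\cL_0\phi'=\cM_0\phi'=0$, that is
\begin{equation}\label{eq:phi'}
\phi'=R(P\phi'-W')+EP\phi',\qquad W'=S\phi'=O(\tau).
\end{equation}
By equicontinuity, $P\phi'\to P_*\phi_*'$ locally uniformly. Then (B) and \eqref{eq:phi'} give $\phi'\to\phi_*'$ locally uniformly. In the same way, $\phi'(L+\cdot)\to-\phi_*'$.

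\begin{lem}\label{lem:decay}
For small $\tau$, we have $|\phi'|+P|\phi'|\le C\big(\tau+(1+d)^{-2}\big)$.
\end{lem}

The proof is in Appendix \ref{app:decay}. Let $\cN_\lambda:=(\cM_\lambda-\cM_0)/\lambda$, extended by continuity at $\lambda=0$. The next result excludes small unstable eigenvalues, and also a Jordan block at $0$.

\begin{prop}\label{prop:small}
Let $\tau$ and $|\lambda|$ be small, with $\re\lambda\ge0$. If $u$ is bounded, $\alpha_1\in\mathbb C$ and
$$\cM_\lambda u+\alpha_1\,\cN_\lambda\phi'=0,\qquad u(0)=0,$$
then $u=0$ and $\alpha_1=0$.
\end{prop}

\begin{proof}
Assume that nontrivial solutions exist along a sequence with $\tau,\lambda\to0$. The translation of the back alone is described by $z:=\phi'\mathbf 1_{\xi\ge L-\Lambda}$. Let $\tilde z:=\phi'-z$. We shall use that the mass of the kernels $P$ and $RP$ beyond distance $\Lambda/2$ is $O(\Lambda^{-2})=o(\tau)$.

\smallskip\noindent\textbf{Step 1: Estimate of $\cM_0z$.} We claim that
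\begin{equation}\label{eq:M0z}
\|\cM_0z\|\le C\tau,\qquad\cM_0z=o(\tau)\ \text{ on }\{\xi\le L-2\Lambda\},\qquad\tau^{-1}(\cM_0z)(L+\cdot)\to-\zeta R_*1,
\end{equation}
the last limit being pointwise. For $\xi<L-\Lambda$, causality gives $\cM_0z=-(R+E)Pz$. We have $Pz=o(\tau)$ on $\{\xi\le L-2\Lambda\}$, and $Pz=O(\tau)$ on $[L-2\Lambda,L-\Lambda]$ by Lemma \ref{lem:decay}. For $\xi\ge L-\Lambda$, we write
$$\cM_0z=-\cM_0\tilde z=RP\tilde z+EP\tilde z-RS\tilde z.$$
The functions $\tilde z$, $P\tilde z$ and $RP\tilde z$ are bounded by $C(\tau+(1+|\xi|)^{-2})$. So the first term is $O(\tau)$, and it is $o(\tau)$ at bounded distance from $L$. The second term is $o(\tau)$ by \eqref{eq:E}. Finally, $S\tilde z$ equals $W'$ before $L-\Lambda$, and $e^{-\tau\gamma(\xi-L+\Lambda)}W'(L-\Lambda)$ after. Since $W'(L-\Lambda)=\tau(\zeta+o(1))$, we obtain \eqref{eq:M0z}.

\smallskip\noindent\textbf{Step 2: Estimate of $\cN_\lambda$.} For a causal kernel $A$, set $A^{[\lambda]}:=(A-A^\lambda)/\lambda$. Then $|A^{[\lambda]}|\le|\dot A|$, and $S^{[\lambda]}=\tau^{-1}S^\lambda S$. For $y\in\{\phi',z\}$,
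$$\cN_\lambda y=R^{[\lambda]}Py-R^\lambda S^\lambda(\tau^{-1}Sy)-R^{[\lambda]}Sy+E^{[\lambda]}Py.$$
By Lemma \ref{lem:decay}, $\tau^{-1}Sy$ is bounded. By \eqref{eq:E}, the kernel $\dot E$ has supremum $o(1)$ and mass $o(1/\tau)$. Hence $\cN_\lambda y$ is bounded, and its last two terms tend to $0$ uniformly.

For $y=\phi'$, the function $\tau^{-1}Sy=\phi+\beta-\gamma W$ tends to $0$ uniformly on $\{\xi\le-\Lambda\}$. So the second term is $o(1)$ on $\{\xi\le\Lambda\}$. For $y=z$, the function $Sy$ vanishes before $L-\Lambda$, so the second term is $O(\tau\Lambda)$ on $\{\xi\le L+\Lambda\}$. Consequently,
\begin{equation}\label{eq:Nl}
\begin{aligned}
&\cN_\lambda\phi'=o(1)\ \text{ on }\{\xi\le-\Lambda\},&\qquad&\cN_\lambda\phi'\to\dot R_*P_*\phi_*',\\
&\cN_\lambda z=o(1)\ \text{ on }\{\xi\le L-2\Lambda\},&&(\cN_\lambda z)(L+\cdot)\to-\dot R_*P_*\phi_*'.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3: Solvability conditions.} Write $u=\alpha_2z+r$, with $r(0)=r(L)=0$. Then
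$$\cM_\lambda r=g:=-\alpha_1\,\cN_\lambda\phi'-\lambda\alpha_2\,\cN_\lambda z-\alpha_2\,\cM_0z.$$
If $\alpha_1=\alpha_2=0$, Proposition \ref{prop:lin}(i) gives $r=0$. We may thus normalize by $|\alpha_1|+(|\lambda|+\tau)|\alpha_2|=1$, and assume that $(\alpha_1,\lambda\alpha_2,\tau\alpha_2)\to(k_0,k_1,k_2)$. Then $g$ is bounded, and so is $r$ by Proposition \ref{prop:lin}(i).

By \eqref{eq:M0z} and \eqref{eq:Nl}, Lemma \ref{lem:slow}(ii) applies to $r$ with $\xi^\sharp=\Lambda$. As $Pr$ is equicontinuous, a subsequence of $r$ converges pointwise to a bounded solution of
$$(1-\cT)r^1=-k_0\dot R_*P_*\phi_*'.$$
Pairing with $\psi$ gives $k_0=0$. It follows that $g\to0$ uniformly on $\{\xi\le L-2\Lambda\}$, so Lemma \ref{lem:slow}(ii) now applies with $\xi^\sharp=L+\Lambda$. A limit of $r(L+\cdot)$ then solves
$$(1-\cT)r^2=k_1\dot R_*P_*\phi_*'+k_2\,\zeta R_*1.$$
Pairing with $\psi$ gives $m_1k_1+\zeta m_2k_2=0$. This is impossible, because $|k_1|+|k_2|=1$ and $\re(k_1\bar k_2)=\lim\tau|\alpha_2|^2\re\lambda\ge0$.
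\end{proof}

Let $\Pi u:=u(0)\phi'/\phi'(0)$, and define on $C_u$
$$\widetilde\cL_\lambda:=\cL_\lambda+\lambda^{-1}(\cL_\lambda-\cL_0)\Pi,$$
again extended by continuity at $0$. We claim that for small $\tau$,
\begin{equation}\label{eq:inv}
\widetilde\cL_\lambda\text{ is invertible for all }\re\lambda\ge0.
\end{equation}
By Proposition \ref{prop:lin}(iii), it suffices to prove injectivity. For $\lambda\ne0$, we have $\widetilde\cL_\lambda=\cL_\lambda(1+\Pi/\lambda)$, and the second factor is invertible. If $\cL_\lambda u=0$, then $\cM_\lambda(u-\Pi u)+\lambda\cN_\lambda\Pi u=0$. So $u=0$, by Proposition \ref{prop:small} if $|\lambda|$ is small and by Proposition \ref{prop:lin}(ii) otherwise. If $\widetilde\cL_0u=0$, we apply $1+RS$ and get $\cM_0(u-\Pi u)+\cN_0\Pi u=0$. Proposition \ref{prop:small} again gives $u=0$.

\subsection{Conclusion}

We now fix $\tau$, and constants may depend on it. In the moving frame, the linearized equation is
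\begin{equation}\label{eq:volt}
u(t)=\int_0^t\cA(s)u(t-s)\,\md s+g(t),\qquad(\cA(s)u)(\xi):=Q(\xi,\xi-s)\,(Pu)(\xi-s).
\end{equation}
By Proposition \ref{prop:Q}, $\cA$ is norm continuous and decays exponentially. Its Laplace transform is $Q^\lambda P$.

We use the operator-valued Paley-Wiener theorem \cite[Section 0.5]{PRU}. It states that if a kernel $\mathcal B$ on $\R_+$ is Bochner integrable, and if $1-\widehat{\mathcal B}(\lambda)$ is invertible for all $\re\lambda\ge0$, then the equation $y=\mathcal B*y+g$ has an integrable resolvent kernel. We choose $\mathcal B(t):=\cA(t)-\int_t^\infty\cA(s)\Pi\,\md s$, for which $1-\widehat{\mathcal B}(\lambda)=\widetilde\cL_\lambda$. By \eqref{eq:inv}, continuity and the Riemann-Lebesgue lemma, this operator is invertible for $\re\lambda\ge-\nu'$, for some $\nu'>0$. So the theorem applies to $e^{\nu't}\mathcal B(t)$.

If $y=\mathcal B*y+g$, then $u=y+\Pi\int_0^ty$ solves \eqref{eq:volt}, because $\int_0^\infty\cA\,\Pi=\Pi$. After decreasing $\nu'$, we conclude that
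\begin{equation}\label{eq:linstab}
\|g(t)\|\le\delta e^{-\nu\tau t}\quad\Longrightarrow\quad\|u(t)-\alpha\phi'\|\le C\delta e^{-\nu't}\ \text{ for some }|\alpha|\le C\delta.
\end{equation}
This also holds if $g$ is only measurable. Indeed, $u-g$ solves \eqref{eq:volt} with the forcing $\cA*g$, which is continuous with values in $C_u$.

Let now $\mathbf d(f_0,F(\cdot/c))\le\delta$, and write $V(t,x)=\phi(\xi)+u(t,\xi)$. We extend the input $I(\cdot,x)$ to negative times by that of the pulse. By \eqref{eq:lip},
$$V(t,x)=\cQ[I(\cdot,x)](t)+g(t,\xi),\qquad|g|\le C\delta e^{-\nu\tau t}.$$
Fix $T$. By \eqref{eq:gron}, $|u|\le C_T\delta$ on $[0,T]$. Since $\cQ$ is $C^1$ and causal, $u$ solves \eqref{eq:volt} on $[0,T]$ up to an error $o(\delta)$ as $\delta\to0$. Gr\"onwall's lemma and \eqref{eq:linstab} give
$$|V(t,x)-\phi(\xi+\alpha)|\le C\delta e^{-\nu't}+o(\delta),\qquad0\le t\le T,$$
with $C$ independent of $T$. We insert this in \eqref{eq:lip}, noting that $F$ is Lipschitz for $\cW$, again by \eqref{eq:lip}. For $T$ large and then $\delta$ small, we obtain
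\begin{equation}\label{eq:step}
\mathbf d\big(f(T),F(T+\alpha+\cdot/c)\big)\le\delta/2,\qquad|\alpha|\le C\delta.
\end{equation}
We iterate \eqref{eq:step}. The successive shifts are bounded by a geometric series, and \eqref{eq:gron} controls the intermediate times. This proves Theorem \ref{thm:pulse}.\qed

\section{Proofs of Theorems \ref{thm:rest} and \ref{thm:net}}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:rest}}

Here $\theta:=K\sup G'<1$. By \eqref{eq:sub}, the mean voltages of entire solutions are bounded uniformly in $\tau$, and the equation $V=\cQ[KV]$ has a constant solution. Suppose that there are two distinct entire solutions $V^0$ and $V^1$ along a sequence $\tau\to0$.

\paragraph{Step 1: Slow variation.} For either solution, let $\Omega(T)$ be the upper limit, as $\tau\to0$, of the largest oscillation of $V(\cdot,x)$ over all $x$ and all intervals of length $T$. By \eqref{eq:av}, $V=\cG[K\Psi*V-W]+o(1)$, with $\partial_tW=O(\tau)$. Since $\cG$ preserves order and has an exponentially decaying memory,
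$$\Omega(T)\le\theta\,\Omega(2T)+Ce^{-\nu T}.$$
The function $\Omega$ is bounded and nondecreasing. Letting $T\to\infty$, we get $\Omega=0$.

Set $u:=(V^1-V^0)/\|V^1-V^0\|$ and $k:=K\Psi*u$. For $\vartheta\in[0,1]$, let $I_\vartheta$ interpolate linearly between the two inputs. For each $x$, let $u_\vartheta:=Q_{I_\vartheta}k$ and $\omega_\vartheta:=Su_\vartheta$. Then $u=\int_0^1u_\vartheta\,\md\vartheta$, and \eqref{eq:E} gives $u_\vartheta=R_{I_\vartheta}(k-\omega_\vartheta)+o(1)$. Since $\Omega=0$, on bounded time intervals $R_{I_\vartheta}$ is within $o(1)$ of a positive convolution kernel, of mass $\chi_\vartheta(t,x)\in[1/C,\theta/K]$. The oscillations of the family $u_\vartheta$ thus satisfy the same inequality as $\Omega$, and they vanish in the limit. Therefore, uniformly in $(t,x,\vartheta)$,
\begin{equation}\label{eq:qs}
\omega_\vartheta=k-u_\vartheta/\chi_\vartheta+o(1).
\end{equation}

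\paragraph{Step 2: Uniqueness.} Fix $x_0$, and consider the scalar product and the norm $|\cdot|_2$ of $L^2\big((1+|x-x_0|/A)^{-2}\,\md x\,\md\vartheta\big)$. Convolution with $\Psi$ has norm at most $1+C/A$ on this space. By \eqref{eq:qs}, for $A$ large,
$$\langle u_\vartheta,\omega_\vartheta\rangle\le K\Big(1+\frac CA-\frac1\theta\Big)|u_\vartheta|_2^2+o(1)\le-\frac1C|u_\vartheta|_2^2+o(1).$$
On the other hand, $\frac12\frac{\md}{\md t}|\omega_\vartheta|_2^2=\tau\big(\langle u_\vartheta,\omega_\vartheta\rangle-\gamma|\omega_\vartheta|_2^2\big)$ for all $t\in\R$. We deduce that $|\omega_\vartheta|_2\to0$, and then that $|u_\vartheta|_2\to0$, uniformly in $t$ and $x_0$. Since $u$ is bounded and $\Psi$ is integrable, $\|k\|\to0$. This contradicts $1=\|u\|\le C\|k\|$.

\paragraph{Step 3: Convergence.} Fix a small $\tau$ and any solution. By \eqref{eq:lip}, $V=\cQ[I\mathbf 1_{t\ge0}]+O(e^{-\nu\tau t})$. By causality and \eqref{eq:sub}, $V$ is bounded, and $I$ is uniformly continuous in $(t,x)$ up to $O(e^{-\nu\tau t})$. If $t_n\to\infty$ and $x_n\in\R$, a subsequence of $I(t_n+\cdot,x_n+\cdot)$ converges locally uniformly. By \eqref{eq:lip}, the limit is the input of an entire solution, hence that of $F_r$. So $I(t,\cdot)$ converges uniformly to that constant, and \eqref{eq:lip} concludes the proof.\qed

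\subsection{Proof of Theorem \ref{thm:net}}

Let $T$ be as in \eqref{eq:step}. Consider a deterministic configuration with $\Delta(0,y)\le\delta$. By the Markov property and a union bound, it suffices to find $y'$ with $|y'-y+cT|\le C\delta$ such that
\begin{equation}\label{eq:one}
\mathbb P\big(\Delta(T,y')>\delta\big)\le e^{-3\varkappa n},
\end{equation}
uniformly in the configuration. Let $(f_j)$ be the periodic lattice mean-field solution issued from $(f^n_j(0))$. It is defined by replacing $\bar v_k$ with the mean voltage of $f_k$ in the input.

\paragraph{Step 1: From the line to the ring.} In this step, $o(1)$ refers to $\eta,1/X\to0$. Define $f_0(x):=f^n_j(0)$ on the cell of $x_j$ if $|x_j-y|\le3X/4$, and $f_0(x):=F((x-y)/c)$ elsewhere. This datum is within $\delta+o(1)$ of the pulse. By \eqref{eq:step}, the solution $f$ on the line is at time $T$ within $\delta/2+o(1)$ of the pulse located at $y':=y-c(T+\alpha)$.

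By \eqref{eq:gron} and the equicontinuity of $\Psi*V$, the oscillation of $V(t,\cdot)$ on each cell is $o(1)$. The errors $\epsilon_j(t):=\cW(f_j(t),f(t,x_j))$ are bounded on $[0,T]$, and for $|x_j-y|\le3X/4$,
$$\epsilon_j(t)\le o(1)+C\int_0^t\sum_k\Psi_{j-k}\,\epsilon_k(s)\,\md s.$$
We iterate this $i$ times, shrinking the window by $X/(8i)$ each time. We get $\epsilon_j\le o(1)+C(CT)^i/i!$ for $|x_j-y|\le5X/8$. As $i$ is arbitrary, $f_j(T)$ is within $3\delta/4$ of $F((x_j-y')/c)$ for $|x_j-y'|\le X/2$, once $\eta$ and $1/X$ are small.

\paragraph{Step 2: Fluctuations.} Now $\eta$ and $X$ are fixed. Let $\Xi:=\max_j\cW(f^n_j(T),f_j(T))$. Following \cite{SZN}, we couple each neuron with a copy which has the same initial state and the same noise, but receives the mean-field input. The copies are independent, and the average of their laws at site $j$ is $f_j$. Their variances are bounded by $C_T$, as in Lemma \ref{lem:tan}. By \eqref{eq:gron} and Gr\"onwall's lemma, the mean distance between the neurons and their copies is $O(n^{-1/2})$.

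The copies whose mean has norm larger than $A$ form a fraction at most $C/A$ of each site. Because of the variance bound, they contribute at most $C/A$ to $\E\Xi$. The other copies have bounded second moments. The expected $\cW$ distance between their empirical measure and its mean therefore tends to $0$ uniformly, as one sees by partitioning a large ball into small cells. Hence $\E\Xi\to0$, uniformly in the configuration.

Finally, the drift of the network is one-sided Lipschitz for the Euclidean norm, uniformly in $n$. So $\Xi$ is a $Cn^{-1/2}$-Lipschitz function of the Brownian paths for the Cameron-Martin norm. Gaussian concentration gives $\mathbb P(\Xi>\delta/4)\le e^{-n\delta^2/C}$ for large $n$, which proves \eqref{eq:one}.\qed

\section{Proofs of Propositions \ref{prop:null} and \ref{prop:front}}\label{sec:limit}

\subsection{Proof of Proposition \ref{prop:null}}

The function $G$ is odd and analytic, with $G'=\operatorname{Var}(M_h)/D>0$. By Laplace's method, $G(h)\sim h^{1/3}$ as $h\to\infty$. We use the GHS inequality of \cite{EMN}: if an even $C^1$ confining potential has a convex derivative on $\R_+$, then the mean of its Gibbs measure is a concave function of the external field $h\ge0$. It applies to \eqref{eq:gibbs}. By analyticity, $G'$ is strictly decreasing on $\R_+$. Since $\bN'=K-1/(G'\circ G^{-1})$, the function $\bN$ is strictly concave on $\R_+$, and it tends to $-\infty$.

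If $K\le\kappa$, clearly $\bN'<\kappa$. If $K>\kappa$, then $\bR_h(t,s)<e^{(\kappa-K)(t-s)}$ for $s<t$. So $G'<1/(K-\kappa)$, and again $\bN'<\kappa$.

The substitution $v=\sqrt D\,y$ shows that $G'(0)$ is the mean of $y^2$ for the weight $\exp(-Dy^4/4+(\kappa-K)y^2/2)$. Its derivative in $D$ is $-\operatorname{Cov}(y^2,y^4)/4<0$. It tends to $0$ as $D\to\infty$. As $D\to0$, it tends to $1/(K-\kappa)$ if $K>\kappa$, and to $+\infty$ otherwise. Thus $KG'(0)-1$ changes sign exactly once, at $D_c$. The remaining statements follow by concavity.\qed

\subsection{Proof of Proposition \ref{prop:front}}

We write $V_\pm$ and $V_m$ for the three roots at the level $W_r$. The function $\bN-W_r$ is negative on $(V_-,V_m)$, and
\begin{equation}\label{eq:area}
\int_{V_-}^{V_+}(\bN-W_r)>0.
\end{equation}
Indeed, this integral is a decreasing function of the level, and it vanishes at the level $0$.

\paragraph{Step 1: An energy identity.} We work in the space variable. For $c\ge0$ and a nondecreasing $\varphi:\R\to[V_-,V_+]$, set
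$$\mathcal F_c\varphi(x):=\cG\big[t\mapsto K(\Psi*\varphi)(x+ct)-W_r\big](0).$$
The map $\mathcal F_c$ preserves order. Its values are nondecreasing equicontinuous functions with range in $[V_-,V_+]$. They depend continuously on $(\varphi,c)\in L^1_{\rm loc}\times\R_+$. By causality,
$$\mathcal F_c\varphi\le\mathcal F_0\varphi=G(K\Psi*\varphi-W_r).$$
If $\varphi$ is continuous, then $\int(\Psi*\varphi-\varphi)\,\md\varphi=0$, because $\Psi*\varphi-\varphi$ is the convolution of $\md\varphi$ with a bounded odd function. This identity is classical for nonlocal fronts \cite{EM,BFRW}. It gives
\begin{equation}\label{eq:energy}
\int\big(G^{-1}(\mathcal F_0\varphi)-G^{-1}(\varphi)\big)\,\md\varphi=\int_{\varphi(-\infty)}^{\varphi(+\infty)}(\bN-W_r).
\end{equation}
Fix $\hat V\in(V_-,V_m)$. By \eqref{eq:area} and \eqref{eq:energy},
\begin{equation}\label{eq:nosuper}
\text{no continuous nondecreasing $\varphi$ satisfies }\ \varphi\ge\mathcal F_0\varphi,\quad\varphi(0)\le\hat V,\quad\varphi(+\infty)=V_+.
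\end{equation}

\paragraph{Step 2: Existence.} Let $\bar\varphi$ equal $\hat V$ on $\R_-$ and $V_+$ on $(0,\infty)$. As $c\to\infty$, we have $\mathcal F_c\bar\varphi(0)\to G(K\hat V-W_r)<\hat V$. Choose $\bar c$ with $\mathcal F_{\bar c}\bar\varphi(0)<\hat V$. The nondecreasing functions between $V_-$ and $\bar\varphi$ form a compact convex subset $\mathcal C$ of $L^1_{\rm loc}$. For $n\ge1$, consider the map of $\mathcal C\times[0,\bar c]$ into itself given by
$$(\varphi,c)\mapsto\Big(\min(\mathcal F_c\varphi,\bar\varphi)\mathbf 1_{x\le n}+V_+\mathbf 1_{x>n},\ \ \operatorname{proj}_{[0,\bar c]}\big(c+\mathcal F_c\varphi(0)-\hat V\big)\Big).$$
By the Schauder-Tychonoff theorem, it has a fixed point. If $\mathcal F_c\varphi(0)>\hat V$, then $c=\bar c$, which contradicts the choice of $\bar c$. So $\mathcal F_c\varphi\le\bar\varphi$. It follows that $\varphi\ge\mathcal F_c\varphi$, with equality for $x\le n$. If $c=0$, the function $\mathcal F_0\varphi$ contradicts \eqref{eq:nosuper}. Hence $c>0$, and then $\mathcal F_c\varphi(0)=\hat V$.

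Letting $n\to\infty$, we get a solution of $\varphi=\mathcal F_{c_*}\varphi$ with $\varphi(0)=\hat V$ and $c_*\ge0$. Its limits at $\pm\infty$ are roots of $\bN=W_r$, so $\varphi(-\infty)=V_-$. Since $\varphi\le\mathcal F_0\varphi$, \eqref{eq:energy} excludes $\varphi(+\infty)=V_m$. So $\varphi(+\infty)=V_+$, and \eqref{eq:nosuper} gives $c_*>0$. We set $\phi_*(\xi):=\varphi(c_*\xi)$.

As in \eqref{eq:sub}, $\phi_*$ is Lipschitz. Thus $\phi_*'\in L^1\cap L^\infty$, and $P_*\phi_*'$ is a positive element of $C_0$. Differentiating the equation, we obtain $\phi_*'=\cT\phi_*'$, which is positive and belongs to $C_0$.

\paragraph{Step 3: Spectral properties.} The operator $\cT$ has a positive kernel, and the limits of $\cT1$ at $\pm\infty$ are less than $1$. On $C_0$, it is therefore the sum of a compact operator and an operator of norm less than $1$. Its spectral radius $\varrho\ge1$ exceeds its essential spectral radius. For such a positive operator, the Krein-Rutman theorem in the form of \cite{NUS} provides a nonzero positive measure $\psi$ with $\cT^*\psi=\varrho\psi$. Pairing with $\phi_*'$ gives $\varrho=1$. Then $\psi=\cT^*\psi$ has a positive integrable density, which proves (i).

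If $u=R_*^\lambda P_*u$, then $u$ is continuous and $|u|\le\cT|u|$. Pairing with $\psi$ shows that $|u|=\cT|u|$, which is positive if $u\ne0$. Equality in the triangle inequality then forces $\re\lambda=0$, and forces $e^{-\lambda s}u(\xi)$ to have a constant argument for almost every $s>0$ and $\xi\in\R$. So $\lambda=0$, which proves (ii).

Finally, for every bounded Lipschitz function $\chi$, (i) gives $\langle\psi,\chi\,\cT\phi_*'-\cT(\chi\phi_*')\rangle=0$. We take truncations of $\chi(\xi)=\xi$ and use dominated convergence. This yields
$$\langle\psi,(\dot R_*P_*+R_*\dot P_*)\phi_*'\rangle=0.$$
Since $\partial_cP_c\phi_*=c^{-1}\dot P_c\phi_*'$, we obtain (iii).\qed

\subsection{Conclusion: proof of Corollary \ref{cor:noise}}

Let $N_0(v):=\kappa v-v^3$. Since $N(0)=0$, we have $\beta=v_0-\gamma N_0(v_0)$. The condition $0<a<1/2$ means that $\sqrt{\kappa/3}<v_0<\sqrt\kappa$. In particular, $0<\beta<\sqrt\kappa$.

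(i) An integration by parts gives $\bN(G(h))=\int N_0\,\md M_h$. For $K>\kappa$, the measure $M_h$ is more log-concave than a Gaussian of variance $D/(K-\kappa)$. Its central moments therefore tend to $0$ as $K\to\infty$, and $\bN\to N_0$ locally uniformly. By concavity, $V_f\to\sqrt{\kappa/3}$ and $V_z\to\sqrt\kappa$. As $v-\gamma N_0(v)$ is increasing, \eqref{hyp:exc} holds for large $K$.

(ii) As $D\to0$, $G(K\beta)$ tends to the positive root of $v^3+(K-\kappa)v=K\beta$, which is larger than $\beta$. So $\bN(\beta)>0$ for small $D$, while $\bN(\beta)<0$ for $D\ge D_c$. Let $D_1<D_c$ be the first value of $D$ for which $\bN(\beta)=0$. For $D<D_1$ we have $\beta<V_z$. At $D=D_1$ we have $\beta=V_z>V_f-\gamma\bN(V_f)$. By continuity, \eqref{hyp:exc} holds for $D$ slightly smaller than $D_1$.

(iii) We return to the unshifted variables and take $K\le1$. By assumption, all but an arbitrarily small part of the mass of $f(t,x)$ comes from an arbitrarily small neighbourhood of $(0,0)$, at some earlier time $s$. The estimates \eqref{eq:mom}, applied to these trajectories, give $\|V\|\le C(1+\|V\|^{2/3})$. So $\|I\|\le CK$, with $C$ independent of $K$ and $\tau$.

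As long as $|v|\le a/4$, a trajectory satisfies $v'=-\varsigma(t)v-w+I$, with $\varsigma\ge a/2$. Let $y'=-\varsigma y+I$ and $y(s)=0$, so that $|y|\le2\|I\|/a$. If $\tau\gamma\le a/2$, the quantity $H:=(\tau(v-y)^2+w^2)^{1/2}$ satisfies $H'\le-\tau\gamma H+\tau|y|$. This bounds $w$, and then $v$, by $C(|\bu(s)|+\|I\|)$. For small $K$, the trajectory therefore never reaches $|v|=a/4$. We conclude that $f$ is supported in $\{|\bu|\le CK\|V\|\}$. If $CK<1$, this forces $V=0$ and $f=\delta_{(0,0)}$.\qed

\appendix

\section{Proof of Lemma \ref{lem:frozen}}\label{app:frozen}

We use a reflection coupling and a concave distance, as in Eberle \cite{EBE}. Two solutions with the same input are driven by opposite noises until they meet, and coincide afterwards. The input cancels in their distance $r$, which satisfies $\md r\le(\kappa r-r^3/4)\,\md t+2\sqrt{2D}\,\md B$ until the meeting time. Let $g(0)=0$ and $g'(r)=1+Ae^{-\kappa r^2/(4D)}$. For $A$ large,
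$$4Dg''+\Big(\kappa r-\frac{r^3}4\Big)g'\le r\Big(\kappa-\frac{r^2}4-\kappa Ae^{-\kappa r^2/(4D)}\Big)\le-r\le-\frac g{1+A}.$$
Hence $\E y(t)$ is a $Ce^{-\nu(t-s)}$-Lipschitz function of $y(s)$, with constants independent of $h$. Its derivative is $\E J_y(t,s)$, which proves the first claim.

Interpolating between two inputs and two initial data, and using the Markov property, we get for solutions driven by the same noise
$$\E|y-\tilde y|(t)\le Ce^{-\nu(t-s)}\,\E|y-\tilde y|(s)+C\int_s^te^{-\nu(t-r)}|h-\tilde h|(r)\,\md r.$$
For bounded $h$, all moments are bounded by It\^o's formula, so the limit $s\to-\infty$ exists. The same interpolation gives $\cG[h+k]-\cG[h]=\int_0^1\bR_{h+\vartheta k}k\,\md\vartheta$, hence $\cG$ preserves order. For $t-s\le T$, Gr\"onwall's lemma gives
$$\sup_{[s,t]}|y-\tilde y|\le C_T\Big(|y-\tilde y|(s)+\int_s^t|h-\tilde h|\Big).$$
With \eqref{eq:J}, this proves \eqref{eq:Rcont} and the $C^1$ regularity. The kernel is continuous by dominated convergence. Oddness comes from that of $b$. For constant $h$, the invariant law of \eqref{eq:frozen} is $M_h$, which gives the last assertion.\qed

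\section{Proof of Lemma \ref{lem:decay}}\label{app:decay}

By (A), there are $\theta'<1$ and $d_0$ such that $K\,R1\le\theta'$ on $\{d\ge d_0\}$, for small $\tau$. For $A_1,A_2\ge1$, consider the weight
$$\rho:=A_2\tau+(1+d/A_1)^{-2},\qquad\text{which satisfies}\quad\rho(\xi')\le\rho(\xi)\big(1+|\xi-\xi'|/A_1\big)^2.$$
Since $\Psi$ has a finite second moment, $P\rho\le C\rho$ and $RP\rho\le(K\,R1+C/A_1)\rho$. By \eqref{eq:E}, $|E|P\rho\le o(1)A_2\tau+CA_1\tau$. The number $Y:=\|\phi'/\rho\|$ is finite, and \eqref{eq:phi'} gives on $\{d\ge d_0\}$
$$\frac{|\phi'|}\rho\le\Big(\theta'+\frac C{A_1}+\frac{CA_1}{A_2}+o(1)\Big)Y+C.$$
On $\{d\le d_0\}$, the ratio $|\phi'|/\rho$ is bounded by \eqref{eq:sub}. We choose $A_1$ large, then $A_2$ large, so that the bracket stays below $(1+\theta')/2$ for small $\tau$. Then $Y\le C$, and the lemma follows.\qed

\begin{thebibliography}{99}\small
\bibitem{AM} D. Avitabile and J. MacLaurin, Neural fields and noise-induced patterns in neurons on large disordered networks, arXiv:2408.12540.
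\bibitem{BFRW} P. Bates, P. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, \emph{Arch. Ration. Mech. Anal.} 138 (1997).
\bibitem{BF} A. Blaustein and F. Filbet, Concentration phenomena in FitzHugh-Nagumo's equations: a mesoscopic approach, arXiv:2201.02363.
\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz, Long time behavior of a mean-field model of interacting neurons, \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{CRE} J. Crevat, Asymptotic limit of a spatially-extended mean-field FitzHugh-Nagumo model, arXiv:1906.08073.
\bibitem{CFF} J. Crevat, G. Faye and F. Filbet, Rigorous derivation of the nonlocal reaction-diffusion FitzHugh-Nagumo system, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{DAW} D. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, \emph{J. Stat. Phys.} 31 (1983).
\bibitem{DZ} R. Desai and R. Zwanzig, Statistical mechanics of a nonlinear stochastic model, \emph{J. Stat. Phys.} 19 (1978).
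\bibitem{EBE} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{EMN} R. Ellis, J. Monroe and C. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, \emph{Comm. Math. Phys.} 46 (1976).
\bibitem{EM} G. B. Ermentrout and J. B. McLeod, Existence and uniqueness of travelling waves for a neural network, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993).
\bibitem{FS} G. Faye and A. Scheel, Existence of pulses in excitable media with nonlocal coupling, \emph{Adv. Math.} 270 (2015).
\bibitem{HAS} S. Hastings, On the existence of homoclinic and periodic orbits for the FitzHugh-Nagumo equations, \emph{Quart. J. Math. Oxford} 27 (1976).
\bibitem{HS} H. J. Hupkes and B. Sandstede, Stability of pulse solutions for the discrete FitzHugh-Nagumo system, \emph{Trans. Amer. Math. Soc.} 365 (2013).
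\bibitem{JON} C. K. R. T. Jones, Stability of the travelling wave solution of the FitzHugh-Nagumo system, \emph{Trans. Amer. Math. Soc.} 286 (1984).
\bibitem{KWS} S. K\'ad\'ar, J. Wang and K. Showalter, Noise-supported travelling waves in sub-excitable media, \emph{Nature} 391 (1998).
\bibitem{LIN} B. Lindner, J. Garc\'ia-Ojalvo, A. Neiman and L. Schimansky-Geier, Effects of noise in excitable systems, \emph{Phys. Rep.} 392 (2004).
\bibitem{LP} E. Lu\c con and C. Poquet, Periodicity induced by noise and interaction in the kinetic mean-field FitzHugh-Nagumo model, \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{LP2} E. Lu\c con and C. Poquet, Neural field equations and Hawkes processes: long-term stability of traveling wave profiles in the neutral case, arXiv:2507.19236.
\bibitem{MQT} S. Mischler, C. Qui\~ninao and J. Touboul, On a kinetic FitzHugh-Nagumo model of neuronal network, \emph{Comm. Math. Phys.} 342 (2016).
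\bibitem{NUS} R. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein-Rutman theorem, in \emph{Fixed Point Theory}, Lecture Notes in Math. 886, Springer, 1981.
\bibitem{PRU} J. Pr\"uss, \emph{Evolutionary Integral Equations and Applications}, Birkh\"auser, 1993.
\bibitem{SH} W. M. Schouten and H. J. Hupkes, Nonlinear stability of pulse solutions for the discrete FitzHugh-Nagumo equation with infinite-range interactions, arXiv:1807.11736.
\bibitem{SZN} A.-S. Sznitman, Topics in propagation of chaos, in Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{TOU} J. Touboul, Mean-field equations for stochastic firing-rate neural fields with delays: derivation and noise-induced transitions, arXiv:1108.2407.
\bibitem{YAN} E. Yanagida, Stability of fast travelling pulse solutions of the FitzHugh-Nagumo equations, \emph{J. Math. Biol.} 22 (1985).
\end{thebibliography}

\end{document}
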